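\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Reinforced Random Walks and the Othmer--Stevens Equations]
{Reinforced Random Walks with a Common Trail and the Othmer--Stevens Equations}
\author{Claude}
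\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ random walks on a $d$-dimensional periodic lattice of mesh $\eps$. They modify a common, non-diffusing trail, and their jump rates depend on its values at nearby sites. We prove that the density of the walkers and the trail converge to the solution of the Othmer--Stevens chemotaxis system for as long as that solution is smooth. The result holds in every dimension, for attractive or repulsive reinforcement of any strength, and without mollifying the interaction, provided that $N\eps^{d-1}/\log^6(1/\eps)\to\infty$. This range contains the hydrodynamic scaling $N\asymp\eps^{-d}$, as well as regimes in which almost all sites are empty. We obtain an explicit rate and propagation of chaos, and an example shows that the exponent $d-1$ cannot be lowered within our class of models. The proof rests on a Tanaka-type formula for the Green function of the evolving conductances.
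\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

We consider $N$ edge-reinforced random walks that move on $\eps\Z^d/\Z^d$ and share their edge weights. Each edge $e$ carries an amount $w(e)$ of a substance that does not diffuse, which we call the trail. A walker at $x$ waits an exponential time with mean $\eps^2/(2d)$, and then crosses the edge $e\ni x$ with probability
\[
\frac{\Phi(w(e))}{\sum_{e'\ni x}\Phi(w(e'))},
\]
where $\Phi>0$ is a given function. Each crossing adds $\eps^{2-d}/(2N)$ to $w(e)$. Othmer and Stevens \cite{OS} used walks of this kind to describe organisms that mark the ground they pass over. From a master equation for the walk they passed formally to systems such as
\begin{equation}\label{os}
\partial_tp=\sum_{k=1}^d\partial_k\bigl(\partial_kp-p\,\partial_k\log\Phi(w)\bigr),
\qquad \partial_tw=p,
\end{equation}
where $p$ is the density of the walkers. These systems have been studied extensively since 1997, but their derivation from the interacting walks has, to our knowledge, remained open.

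Our main result, Theorem~\ref{t-main}, provides this derivation for a general class of reversible jump rules and deposition mechanisms. If
\begin{equation}\label{scaling}
\eps\to0\quad\text{and}\quad \frac{N\eps^{d-1}}{\log^6(1/\eps)}\to\infty,
\end{equation}
then the trail converges uniformly, the empirical measure converges, and any fixed number of walkers become independent diffusions. This holds on every interval $[0,T]$ on which the limiting system has a smooth solution. Under the hydrodynamic scaling $N\asymp\eps^{-d}$ the error is, up to logarithms, $O(\eps)$ for $d\geq2$ and $O(\sqrt\eps)$ for $d=1$. In dimension one, a power of $\log(1/\eps)$ walkers is enough. Theorem~\ref{t-sharp} shows that the conclusions can fail when $N\eps^{d-1}$ stays bounded.

There are three obstacles. First, nothing smooths the trail. Its lattice gradient, which is the drift of the walkers, fluctuates on the scale $(N\eps^d)^{-1/2}$. This is of order one under hydrodynamic scaling and diverges with fewer walkers, so the drifts cannot be compared with the limiting drift. Second, the rates depend on occupation times of single sites, over which weak convergence of the empirical measure gives no control. Third, the trail may grow forever and the limit may blow up. In general there are no invariant measures to serve as local equilibria in the usual methods \cite{KL}. Section~\ref{ss-heur} explains our way around these obstacles.

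\medskip

For the analysis of \eqref{os} and its variants, including global existence and finite-time blow-up, see \cite{LS,YCL,CPZ} and the survey \cite{SV}. The closest derivation from a lattice model that we know of is due to Grosskinsky, Marahrens and Stevens \cite{GMS}. They raise the question of obtaining chemotaxis systems as hydrodynamic limits, and derive the equation for the cells in a prescribed environment. The feedback of the cells on the environment is not treated there.

More is known when the signal diffuses. Stevens \cite{Ste} derived a chemotaxis system from moderately interacting particles, whose interaction is mollified over a range containing many of them. Unmollified systems for the parabolic Keller--Segel equation were treated by Jabir, Talay and Toma\v{s}evi\'c \cite{JTT} on the line, and by Fournier and Toma\v{s}evi\'c \cite{FT} in the plane; see also \cite{FT26}. In these models a heat kernel regularizes the signal. There is also a large literature on a single reinforced walk, for which we refer to \cite{Dav,Pem}. A fixed number of edge-reinforced walks with shared weights is studied in \cite{GMR}.

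\medskip

Several of our tools have well-known antecedents. Harmonic coordinates come from the homogenization of random conductances \cite{Koz}, and a natural scale that evolves with the walk was used by Lupu, Sabot and Tarr\`es \cite{LST} for one vertex-reinforced jump process on the line. Exchanging a local time for a Green function is the content of Tanaka's formula. Argentieri and \v{Z}itkovi\'c \cite{AZ} use the kernel $e^{-a|x|}$ in this way to control jump rates driven by collision local times. Stopping a system when it leaves a shrinking neighborhood of its limit is common in singular mean-field problems; see, e.g., \cite{LP}.

We make no claim beyond the blow-up time. Also, the rule in Theorem~\ref{t-sharp} is not invariant under reflections. For symmetric rules, such as the one above, we do not know whether fewer walkers suffice.

\subsection{Applications}
The original motivation in \cite{OS} is the gliding of myxobacteria, which follow the slime trails left by other cells. The same structure appears when cells consume or degrade an immobile substrate, as in models of angiogenesis \cite{CPZ}. Our result says that the continuum equations describe the lattice model even when walkers are much sparser than sites. The averaging then takes place in time, as many different walkers pass through each site.

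\subsection{Outline}
Section~\ref{s-model} defines the model and states the results. Section~\ref{s-green} contains deterministic bounds on Green functions. Section~\ref{s-bounds} proves the convergence of the trail and the density, and Section~\ref{s-chaos} proves propagation of chaos. Section~\ref{s-sharp} gives the example for the exponent $d-1$. A heat-kernel estimate is proved in Appendix~\ref{a-heat}.

\subsection{Notation and conventions}
Throughout, $1/\eps\geq3$ is an integer, $\ell:=\log(1/\eps)$, and $\T_\eps:=\eps\Z^d/\Z^d\subset\T^d$. Functions on $\T_\eps$ are identified with periodic functions on $\eps\Z^d$, and $|x|$ is the distance from $x\in\T_\eps$ to $0$. We put $\langle f,g\rangle:=\eps^d\sum_xf(x)g(x)$. The same weight $\eps^d$ is used in the norms $\|\cdot\|_1$ and $\|\cdot\|_2$, in convolutions, and in kernels of operators. The supremum norm is $\|\cdot\|$, and $\delta_y:=\eps^{-d}\mathbf 1_{\{y\}}$.

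Partial derivatives are written $\partial_k$. The lattice differences and their adjoints are
\[
\nabla_kf(x):=\frac{f(x+\eps e_k)-f(x)}\eps,\qquad
\nabla_k^*f(x):=\frac{f(x-\eps e_k)-f(x)}\eps .
\]
For a vector field $F$ we put $\nabla^*F:=\sum_k\nabla_k^*F_k$, and vector fields are multiplied componentwise. The product rule shows that, for smooth $\phi$,
\begin{equation}\label{prod}
\phi\,\nabla^*F=\nabla^*F'+f,\qquad\text{with }\|F'\|+\|f\|\leq C\|\phi\|_{C^1}\|F\|.
\end{equation}
The jump of a process $Y$ is $\Delta Y_t:=Y_t-Y_{t-}$, and $\langle M\rangle$ is the predictable quadratic variation of a martingale $M$. Constants $C$, including those in $O(\cdot)$, depend on $T$, the coefficients and the limiting solution, but not on $\eps$ or $N$.

\section{The model and its first properties}\label{s-model}

\subsection{Model and main results}
Fix $d,m\geq1$ and a finite set $\cN\subset\Z^d$ containing $0,\pm e_1,\dots,\pm e_d$. A trail is a function $w\colon\T_\eps\to\R^m$, and $w[x]:=(w(x+\eps z))_{z\in\cN}$ lists its values near $x$. Given positive functions $\mathsf c_1,\dots,\mathsf c_d,\Pi$ on $(\R^m)^{\cN}$, put
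\[
c_k(x):=\mathsf c_k(w[x]),\qquad \pi(x):=\Pi(w[x]).
\]
We call $c_k(x)$ the conductance of the edge $\{x,x+\eps e_k\}$. The walkers $X^1,\dots,X^N$ move on $\eps\Z^d$. A walker at $x$ crosses an adjacent edge of conductance $c$ at rate $\eps^{-2}c/\pi(x)$. Their density on $\T_\eps$ is
\[
p_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\]
Let $J_t(x,k)$ count the crossings of the edge $\{x,x+\eps e_k\}$ of $\T_\eps$ up to time $t$, by all walkers and in both directions. The trail evolves by
\begin{equation}\label{trail}
dw_t(x)=\Bigl(h(w_t(x))+\sum_{z\in\cN}g_z(w_t(x))\,p_t(x+\eps z)\Bigr)dt
+\frac{\eps^{2-d}}N\sum_{k=1}^d\gamma_k(w_{t-}(x))\,dJ_t(x,k),
\end{equation}
where $h,g_z,\gamma_k\colon\R^m\to\R^m$. Thus it may decay, and it may be reinforced both by occupation times and by crossings.

For $w\in\R^m$, let $a_k(w):=\mathsf c_k(w,\dots,w)$, $\varpi(w):=\Pi(w,\dots,w)$, and
$b:=\sum_zg_z+2\varpi^{-1}\sum_ka_k\gamma_k$. The limiting system is
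\begin{equation}\label{pde}
\partial_t\bar p=\sum_{k=1}^d\partial_k\Bigl(a_k(\bar w)\,\partial_k\frac{\bar p}{\varpi(\bar w)}\Bigr),
\qquad \partial_t\bar w=h(\bar w)+b(\bar w)\,\bar p .
\end{equation}

\begin{assumption}\label{a-std}\leavevmode
\begin{enumerate}[(i)]
\item The functions $\mathsf c_k$, $1/\mathsf c_k$, $\Pi$, $1/\Pi$, $h$, $g_z$, $\gamma_k$ are smooth and bounded, with bounded derivatives.
\item The pair $(\bar p,\bar w)$ is a $C^\infty$ solution of \eqref{pde} on $[0,T]\times\T^d$, and $\bar p_0$ is a probability density.
\item We have $w_0=\bar w_0$ on $\T_\eps$. The $X^i_0$ are independent points of $\eps\Z^d\cap[0,1)^d$, with law proportional to $\bar p_0$.
\end{enumerate}
\end{assumption}

The rates are bounded for fixed $\eps$ and $N$, so the system is a well-defined piecewise deterministic Markov process. We write $\bar c_k:=a_k(\bar w)$ and $\bar\pi:=\varpi(\bar w)$. Let $\bar X$ be the diffusion in $\R^d$ with generator $\bar\pi_t^{-1}\sum_k\partial_k(\bar c_{k,t}\,\partial_k)$ and initial density $\bar p_0$ on $[0,1)^d$. Finally, put
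\begin{equation}\label{rate}
\mu:=N\eps^{d-1},\qquad \nu:=N\eps^{\max(d-2,0)},\qquad
r:=\eps+\frac{\ell^2}{\sqrt\nu}+\frac{\ell^4}\mu .
\end{equation}
Since $\nu\geq\mu$, condition \eqref{scaling} implies that $\ell r\to0$.

\begin{theorem}\label{t-main}
Suppose that Assumption~\ref{a-std} holds and that $N=N_\eps$ satisfies \eqref{scaling}.
\begin{enumerate}[(a)]
\item For every $\beta>0$ there is $C_\beta$ such that, for all small $\eps$, the following holds with probability at least $1-\eps^\beta$. For all $t\leq T$ and all $\phi\colon\T_\eps\to\R$,
\[
\|w_t-\bar w_t\|\leq C_\beta r,\qquad
|\langle p_t-\bar p_t,\phi\rangle|\leq C_\beta r\,\bigl(\|\phi\|_1+\|\nabla\phi\|_1\bigr).
\]
\item For every $n$, the law of $(X^1,\dots,X^n)$ on the Skorokhod space over $[0,T]$ converges weakly to that of $n$ independent copies of $\bar X$. Moreover, $\E X^1_t\to\E\bar X_t$ for every $t\leq T$.
\end{enumerate}
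\end{theorem}

\begin{theorem}\label{t-sharp}
For every $d\geq1$ there are coefficients and a solution satisfying Assumption~\ref{a-std} with the following property. If $\eps\to0$, $N\eps^{d-2}\to\infty$ and $N\eps^{d-1}$ stays bounded, then the statements
\[
\sup_{t\leq T}\|w_t-\bar w_t\|\to0\ \text{ in probability},\qquad \E X^1_T\to\E\bar X_T
\]
cannot both hold.
\end{theorem}

\begin{remark}\label{r-ex}\leavevmode
\begin{enumerate}[(1)]
\item Boundedness in Assumption~\ref{a-std}(i) is needed only for the convergence of means. Suppose that the coefficients are smooth, with $\mathsf c_k,\Pi>0$, when the trail takes values in an open set containing the range of $\bar w$. Modify them outside a neighborhood of that range so that (i) holds. On the event in (a), the modified and original systems coincide up to time $T$.
\item For the walks of the introduction, take $m=d$ and let $w_k(x)$ be the trail on $\{x,x+\eps e_k\}$. Put $h=g_z=0$, $\gamma_k=e_k/2$, $c_k(x)=\Phi(w_k(x))$, and let $\pi(x)$ be the average of the $2d$ conductances at $x$. If $(p,w)$ solves \eqref{os}, then $(p,(w,\dots,w))$ solves \eqref{pde}.
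\item For a scalar trail on sites, the jump rates $\Phi(w(x))$, $\Phi(w(y))$ and $\Phi(w(y))/\Phi(w(x))$ from $x$ to $y$ are all covered. Take the conductance $1$ for the first and $\Phi(w(x))\Phi(w(y))$ for the other two, with $\pi=1/\Phi$, $\Phi$ and $\Phi^2$, respectively. Normalizing the total rate only changes $\pi$. Together with (2), this includes the local, barrier and nearest-neighbor rules of \cite{OS}. Their gradient rule is included when its affine rate is replaced by an exponential one.
\item Every equation $\partial_tp=\sum_k\partial_k(\alpha(w)\partial_kp-\chi(w)p\,\partial_kw)$ with scalar $w$ and $\alpha>0$ has the form \eqref{pde}, with $(\log\varpi)'=\chi/\alpha$ and $a_k=\alpha\varpi$.
\end{enumerate}
\end{remark}

\subsection{Heuristics}\label{ss-heur}
Put $q:=p/\pi$ and $A:=\nabla^*c\nabla$. Up to a martingale, $\partial_tp=-Aq$. Testing this equation against a smooth function would produce the uncontrolled gradient of $c$. We apply instead the Green operator $G=(1+A)^{-1}$ of the actual, random conductances. The drift of $u:=G(p-\bar p)$ then has leading term $-(q-\bar p/\bar\pi)$, which contains no gradient of the trail. Its time integral is the error in the occupation times. Hence a bound on $u$ controls the trail at every site.

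The price is that $G$ changes as the walkers reinforce. This produces an interaction through the kernel $\nabla G$, which has the size $|x-y|^{1-d}$ of a Coulomb force. We therefore measure the error by $\|\nabla u\|$. The same quantity limits how much the walkers can crowd near a point, which keeps the interaction bounded. A single walker contributes about $\eps^{1-d}/N=1/\mu$ to $\|\nabla u\|$, and this is the source of the exponent $d-1$.

\subsection{Drifts and jumps}\label{ss-drift}
Each process $Y$ below is a function of time and of the state of the system. We write it as $Y_0+\int_0^t\cD Y_s\,ds$ plus the compensated sum of its jumps, and call $\cD Y$ its drift.

Jumps from a site $y$ occur at total rate at most $CN\eps^{d-2}p(y)$. Consequently, if a compensated sum of jumps $M$ changes by at most $\eps N^{-1}Q_s(y)$ when a walker jumps from $y$ at time $s$, with $Q$ deterministic, then
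\begin{equation}\label{bracket}
\langle M\rangle_t\leq\frac CN\int_0^t\langle Q_s^2,p_s\rangle\,ds .
\end{equation}
At a jump from $y$ in direction $\pm e_k$, we have $\Delta p=\pm\eps N^{-1}\nabla_k^*\delta_{y'}$, with $y'\in\{y,y-\eps e_k\}$. The edge $\{x,x+\eps e_k\}$ is crossed at rate $N\eps^{d-2}c_k(x)(q(x)+q(x+\eps e_k))$, and
\begin{equation}\label{drifts}
\cD p=-Aq,\qquad \cD w(x)=h(w(x))+\sum_{z\in\cN}B_z(x)\,q(x+\eps z),
\end{equation}
where
\[
B_z(x):=g_z(w(x))\,\pi(x+\eps z)+\sum_k(\mathbf 1_{z=0}+\mathbf 1_{z=e_k})\,\gamma_k(w(x))\,c_k(x).
\]
Let $p^\sharp(x):=1+\sum_{|y-x|\leq R\eps}p(y)$, where $R$ is a large constant depending only on $\cN$. By \eqref{trail},
\begin{equation}\label{cdot}
|\partial_tc|\leq Cp^\sharp\ \text{ between jumps},\qquad
|\Delta c(x)|\leq\frac{C\eps^{2-d}}N\mathbf 1_{|x-y|\leq R\eps}\ \text{ at a jump from }y .
\end{equation}

\section{Green functions}\label{s-green}

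Let $\bar A_t:=\nabla^*\bar c_t\nabla$ and $\bar G_t:=(1+\bar A_t)^{-1}$. Let $S(t,s)$, $s\leq t$, be the solution operator of $\partial_tf=-\bar\pi_t^{-1}\bar A_tf$ on $\T_\eps$. For $\tau\in[\eps^2,T+2]$ put
$E_\tau(x):=\tau^{-d/2}e^{-|x|/\sqrt\tau}$. Then $\|E_\tau\|_1\leq C$ and $\|\nabla E_\tau\|_1\leq C\tau^{-1/2}$.

\begin{lemma}\label{l-heat}
Let $0\leq s\leq t\leq T$ and $\tau:=t-s+\eps^2$. For $i+j\leq2$,
\[
|\nabla_x^i\nabla_y^jS(t,s)(x,y)|\leq C\tau^{-(i+j)/2}E_\tau(x-y).
\]
The same bound holds for the kernel of $e^{-s\bar A_t}$, for $s\in[0,1]$ and $t\leq T$, with $\tau:=s+\eps^2$.
\end{lemma}

Appendix~\ref{a-heat} contains the proof. Put $|x|_\eps:=\eps+|x|$, and
\[
\Gamma(x):=|x|_\eps^{1-d}\ \text{ if }d\geq2,\qquad \Gamma(x):=\log(e/|x|_\eps)\ \text{ if }d=1 .
\]
This function is bounded below, its values at neighboring sites are comparable, and $|\nabla\Gamma(x)|\leq C|x|_\eps^{-d}$. Summation gives
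\begin{equation}\label{gamma}
\|\Gamma\|_1\leq C,\qquad \|\nabla\Gamma\|_1\leq C\ell,\qquad
\frac{\|\Gamma\|}N\leq\frac{C\ell}\mu,\qquad \frac{\|\Gamma^2\|_1}N\leq\frac{C\ell}\nu .
\end{equation}
The next lemma requires no regularity of the conductances.

\begin{lemma}\label{l-green}
There is $\kappa_*>0$ with the following property. Let $t\leq T$, let $c=\bar c_t+\kappa$ with $\ell\|\kappa\|\leq\kappa_*$, and put $G:=(1+\nabla^*c\nabla)^{-1}$. Then
\begin{enumerate}[(a)]
\item $|G\nabla^*(x,y)|\leq C\,\Gamma(x-y)$ and $|(G-\bar G_t)\nabla^*(x,y)|\leq C\ell\|\kappa\|\,\Gamma(x-y)$;
\item $\|\nabla G\nabla^*F\|+\|\bar G_t\nabla_j^*\nabla^*F\|\leq C\ell\|F\|$ for every vector field $F$ and every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar G=\int_0^\infty e^{-s}e^{-s\bar A}\,ds$, and use Lemma~\ref{l-heat} for $s\leq1$. For $s>1$, write $e^{-s\bar A}=e^{-\bar A/2}e^{-(s-1)\bar A}e^{-\bar A/2}$. The middle factor is a contraction for $\|\cdot\|_2$, so the differences of order at most two of this kernel are bounded. Integration in $s$ gives
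\[
|\bar G\nabla^*(x,y)|\leq C\,\Gamma(x-y),\qquad
|\nabla\bar G\nabla^*(x,y)|+|\bar G\nabla_j^*\nabla^*(x,y)|\leq C|x-y|_\eps^{-d}.
\]
The last function has $\|\cdot\|_1$ norm at most $C\ell$. We also have
\[
(\Gamma*|\cdot|_\eps^{-d})(x)=\eps^d\sum_z\Gamma(z)\,|x-z|_\eps^{-d}\leq C\ell\,\Gamma(x).
\]
Indeed, $\Gamma(z)\leq C\Gamma(x)$ when $|z|\geq|x|/2$. On the remaining set $|x-z|_\eps\geq|x|_\eps/2$, and $\eps^d\sum\Gamma(z)\leq C|x|_\eps^d\,\Gamma(x)$.

Now use the resolvent identity
\[
G\nabla^*=\bar G\nabla^*-(G\nabla^*)\,\kappa\,(\nabla\bar G\nabla^*).
\]
It shows that the finite number $\theta:=\max_{x,y}|G\nabla^*(x,y)|/\Gamma(x-y)$ satisfies $\theta\leq C+C\ell\|\kappa\|\theta$. For small $\kappa_*$ we get $\theta\leq C$, and (a) follows. Applying $\nabla$ to the identity, we see that the operator norm $\theta'$ of $\nabla G\nabla^*$ for $\|\cdot\|$ satisfies $\theta'\leq C\ell+C\ell\|\kappa\|\theta'$. This gives (b).
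\end{proof}

We will also use that $G$ is symmetric, preserves positivity and satisfies $G1=1$. In particular, $\|Gf\|\leq\|f\|$.

\section{Uniform bounds and convergence}\label{s-bounds}

\subsection{Setting}\label{ss-set}
Let $G_t:=(1+A_t)^{-1}$ and $\bar q:=\bar p/\bar\pi$, and introduce the errors
\[
u:=G(p-\bar p),\qquad v:=w-\bar w,\qquad \zeta:=q-\bar q,\qquad
\kappa:=c-\bar c,\qquad \rho:=\frac1\pi-\frac1{\bar\pi}.
\]
They satisfy
\begin{equation}\label{ident}
p-\bar p=u+\nabla^*(c\nabla u),\qquad \zeta=\frac{p-\bar p}{\bar\pi}+\rho\,p .
\end{equation}
Put
\[
K_t:=\|\nabla u_t\|,\qquad D_t:=r+K_t+\|v_t\|,\qquad D_t^*:=\sup_{s\leq t}D_s .
\]
Since $\bar p_t$ has integral one, $\langle u,1\rangle=\langle p-\bar p,1\rangle=O(\eps)$. Together with the smoothness of the coefficients and of $\bar w$, this gives
\begin{equation}\label{basic}
\|u_t\|+\|\kappa_t\|+\|\rho_t\|\leq CD_t .
\end{equation}

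Fix $\Lambda\geq1$, to be chosen in Section~\ref{ss-close}, and let
\[
\sigma:=\inf\{t\in[0,T]:D_t>\Lambda r\}\wedge T .
\]
In this section $\eps$ is small enough, depending on $\Lambda$, and \emph{the constants $C$ do not depend on $\Lambda$}. As $\ell r\to0$, we may assume that $\ell\Lambda^2r\leq1$, and that Lemma~\ref{l-green} applies to $G_t$ for $t<\sigma$ and to $G_{t-}$ for $0<t\leq\sigma$.

\begin{lemma}\label{l-crowd}
For $t<\sigma$,
\[
\|\Gamma*p_t^\sharp\|\leq C,\qquad
\|E_\tau*p_t\|\leq C(1+D_t\tau^{-1/2}),\qquad
\frac1N\|\Gamma^2*p_t\|\leq\frac{C\Lambda r^2}{\ell^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{ident} and summation by parts, $\|\phi*p_t\|\leq C\|\phi\|_1+CD_t\|\nabla\phi\|_1$ for every $\phi$. The first two bounds follow, since $\ell D_t\leq1$. For $\phi=\Gamma^2$ we have $\|\nabla\phi\|_1\leq C\|\Gamma\|\,\|\nabla\Gamma\|_1$. So, by \eqref{gamma}, the third quantity is at most $C\ell/\nu+C\Lambda r\ell^2/\mu$. Finally, $1/\nu\leq r^2/\ell^4$ and $1/\mu\leq r/\ell^4$ by \eqref{rate}.
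\end{proof}

We can now control the variation of $G$. If $U_t=G_tf_t$, the product rule for $(1+A_t)U_t=f_t$ gives the pathwise identity
\begin{equation}\label{vary}
dU_t=G_{t-}\,df_t-G_{t-}\nabla^*(dc_t\,\nabla U_t).
\end{equation}
At a jump, $U_t$ on the right is the value after the jump. By \eqref{cdot} and Lemmas~\ref{l-green} and~\ref{l-crowd}, up to time $\sigma$ and for every vector field $F$,
\begin{equation}\label{varybd}
\|G\nabla^*(\partial_tc\,F)\|\leq C\|F\|,\qquad
|G_{t-}\nabla^*(\Delta c_t\,F)(x)|\leq\frac{C\eps^2}N\,\Gamma(x-y)\,\|F\|,
\end{equation}
between jumps and at a jump from $y$, respectively. Summing $\eps^2N^{-1}\Gamma(x-y)$ against the jump rates gives at most $C(\Gamma*p)(x)\leq C$. Hence the last term of \eqref{vary} contributes to $\cD U$ at most $C$ times the largest value of $\|\nabla U\|$ in the present state and the states reachable from it by one jump.

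\subsection{A Tanaka formula}

\begin{proposition}\label{p-tanaka}
For $t\leq\sigma$,
\begin{equation}\label{tanaka}
u_t=u_0-\int_0^t\zeta_s\,ds+\int_0^tf_s\,ds+M_t,\qquad \|f_s\|\leq CD_s,
\end{equation}
where $M$ is the compensated sum of the jumps of $u$. At a jump from $y$,
\begin{equation}\label{ujump}
|\Delta M_t(x)|\leq\frac{C\eps}N\,\Gamma(x-y).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Jumps.} By \eqref{vary}, \eqref{varybd} and the form of $\Delta p$,
\[
|\Delta u_t(x)|\leq\frac{C\eps}N\,\Gamma(x-y)\,(1+\eps K_t).
\]
Since $\|\nabla\Delta u\|\leq C\eps^{-1}\|\Delta u\|$, this gives $K_t\leq K_{t-}+C\ell\mu^{-1}(1+\eps K_t)$. Therefore $K_t\leq2D_{t-}\leq2$ for small $\eps$, whichever jump occurs. This proves \eqref{ujump}, and shows that the last term of \eqref{vary} contributes $O(D)$ to $\cD u$.

\emph{Drift.} Taylor's formula and \eqref{pde} give $\partial_t\bar p=-\bar A\bar q+O(\eps)$. By \eqref{drifts} and $GA=1-G$, the remaining part of $\cD u$ is
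\[
G(-Aq+\bar A\bar q)+O(\eps)=-\zeta+G\zeta-G\nabla^*(\kappa\nabla\bar q)+O(\eps).
\]
The third term is $O(D)$, because $\|G\nabla^*F\|\leq C\|F\|$. By \eqref{ident},
\[
G\zeta=G(u/\bar\pi)+G\bigl(\bar\pi^{-1}\nabla^*(c\nabla u)\bigr)+G(\rho p).
\]
The first two terms here are $O(D)$ by \eqref{prod} and \eqref{basic}. For the last one, positivity gives $|G(\rho p)|\leq\|\rho\|\,Gp=\|\rho\|\,(u+G\bar p)\leq CD$.
\end{proof}

\subsection{Martingale bounds}
Let $M^w$ be the compensated sum of the jumps of $w$. Let $\mathcal T$ consist of $T$ and the multiples of $\eps^2$ in $[0,T]$. We use Freedman's inequality in the form of \cite[Lemma~2.1]{vdG}: if a martingale $Y$ starts at $0$ and satisfies $|\Delta Y|\leq a$ and $\langle Y\rangle_T\leq V$, then
\begin{equation}\label{freedman}
\PP\Bigl(\sup_{t\leq T}|Y_t|\geq\lambda\Bigr)\leq2\exp\Bigl(-\frac{\lambda^2}{2(V+a\lambda)}\Bigr).
\end{equation}

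\begin{lemma}\label{l-mart}
For every $\beta>0$ there is $C'_\beta$, independent of $\Lambda$, such that, with probability at least $1-\eps^\beta$,
\[
K_0+\|M_t\|+\|M^w_t\|+\Bigl\|\nabla\int_0^tS(t,s)\,dM_s\Bigr\|\leq C'_\beta\sqrt\Lambda\,r
\qquad\text{for all }t\leq\sigma .
\]
\end{lemma}

\begin{proof}
Consider the components of the martingales
\[
M_t(x),\qquad M^w_t(x),\qquad \int_0^{t\wedge t'}\bigl(\nabla S(t',s)\,dM_s\bigr)(x),
\qquad x\in\T_\eps,\ t'\in\mathcal T,
\]
all stopped at $\sigma$. For the first two, \eqref{bracket} applies with $Q_s=C\,\Gamma(x-\cdot)$, by \eqref{ujump} and \eqref{trail}. For the third, Lemma~\ref{l-heat} lets us take
\[
Q_s=C\tau^{-1/2}(E_\tau*\Gamma)(x-\cdot),\qquad \tau=t'-s+\eps^2 .
\]
Then $\langle Q_s^2,p_s\rangle\leq C\tau^{-1}\|\Gamma^2*p_s\|$ by Jensen's inequality, and $\int_0^{t'}\tau^{-1}ds\leq C\ell$. By Lemma~\ref{l-crowd} and \eqref{gamma}, all three families satisfy \eqref{freedman} with
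\[
V=C\Lambda r^2/\ell,\qquad a=C\ell/\mu\leq Cr/\ell .
\]

Next, $G_0$ is deterministic, and Lemma~\ref{l-green} applies to it because $\kappa_0=O(\eps)$. The sum $\nabla G_0p_0(x)=N^{-1}\sum_i\nabla G_0(x,X^i_0)$ has mean $\nabla G_0\bar p_0(x)+O(\eps)$. Its terms are independent and bounded by $C\ell/\mu$, and its variance is at most $C\ell/\nu$. Bernstein's inequality gives the tail bound \eqref{freedman} for the centered sum, with the same $V$ and $a$.

There are $O(\eps^{-d-2})$ quantities in total. Taking $\lambda$ to be a sufficiently large multiple of $\sqrt\Lambda\,r$, we find that all are at most $\lambda$ with probability at least $1-\eps^\beta$.

It remains to treat $I_t:=\int_0^tS(t,s)\,dM_s$ for arbitrary $t\leq\sigma$. Choose $t'\in\mathcal T\cap[t,t+\eps^2]$. We have bounded $\nabla S(t',t)I_t$. Since $\|\nabla(\bar\pi^{-1}\bar Af)\|\leq C\eps^{-2}\|\nabla f\|$ for all $f$, Gronwall's lemma, applied backward on $[t,t']$, gives $\|\nabla I_t\|\leq C\|\nabla S(t',t)I_t\|$.
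\end{proof}

\subsection{Convergence of the trail and the density}\label{ss-close}

\begin{proof}[Proof of Theorem~\ref{t-main}(a)]
We work on the event of Lemma~\ref{l-mart}, with $t\leq\sigma$, and allow $C$ to depend on $\beta$. Put
\[
\Theta_t:=\sqrt\Lambda\,r+\int_0^t(t-s)^{-1/2}D_s^*\,ds .
\]
This function is nondecreasing, because $D^*$ is. We show that $D_t\leq C\Theta_t$.

\emph{Step 1: the density.} By \eqref{ident},
\[
\zeta=\bar\pi^{-1}\bar Au+\bar\pi^{-1}u+\bar\pi^{-1}\nabla^*(\kappa\nabla u)+\rho p .
\]
Insert this into \eqref{tanaka}, and use \eqref{prod} and \eqref{basic}. We obtain
\[
du_t=\bigl(-\bar\pi_t^{-1}\bar A_tu_t+f'_t+\nabla^*F_t-\rho_tp_t\bigr)dt+dM_t,
\qquad \|f'_t\|\leq CD_t,\quad \|F_t\|\leq CD_t^2 .
\]
We apply Duhamel's formula and take the gradient. As $S(t,0)1=1$,
\[
\nabla S(t,0)u_0(x)=\eps^d\sum_y\nabla_xS(t,0)(x,y)\,(u_0(y)-u_0(x)),
\]
which is $O(K_0)$ by Lemma~\ref{l-heat}. With $\tau=t-s+\eps^2$, Lemmas~\ref{l-heat} and~\ref{l-crowd} give
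\[
\bigl\|\nabla S(t,s)(f'_s+\nabla^*F_s-\rho_sp_s)\bigr\|\leq C\tau^{-1/2}D_s+C\tau^{-1}D_s^2 .
\]
The integral of the last term over $[0,t]$ is at most $C\ell\Lambda^2r^2\leq Cr$. By Lemma~\ref{l-mart}, we conclude that $K_t\leq C\Theta_t$.

\emph{Step 2: occupation times.} Let $Z_t:=\int_0^t\zeta_s\,ds$. We have $\|u_t\|\leq C(K_t+\eps)$. So \eqref{tanaka}, Step 1 and Lemma~\ref{l-mart} yield
\begin{equation}\label{Z}
\sup_{s\leq t}\|Z_s\|\leq C\Theta_t .
\end{equation}

\emph{Step 3: the trail.} Define $\bar B_z(x)$ as $B_z(x)$, with $\bar w(x)$, $\bar\pi(x)$ and $\bar c(x)$ in place of $w(x)$, $\pi(x+\eps z)$ and $c(x)$. Then $\bar B_z$ is smooth, $\|B_z-\bar B_z\|\leq CD$, and $\sum_z\bar B_z\bar q=b(\bar w)\bar p$. Subtracting \eqref{pde} from \eqref{drifts}, we get
\begin{equation}\label{vdrift}
\cD v(x)=\sum_{z\in\cN}\bar B_z(x)\,\zeta(x+\eps z)+O(D)\,p^\sharp(x).
\end{equation}
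Integration by parts in time and \eqref{Z} bound the integral of the first term by $C\Theta_t$. For the second, use $p\leq Cq=C(\bar q+\zeta)$. At every site $y$,
\[
\int_0^tD_s\,p_s(y)\,ds\leq C\int_0^tD_s^*\,\bar q_s(y)\,ds+C\int_0^tD_s^*\,dZ_s(y).
\]
The function $D^*$ is nondecreasing and at most $1$ on $[0,t)$, so the last integral is at most $2\sup_{s\leq t}\|Z_s\|$. As $v_0=0$ and $\|M_t^w\|\leq C\sqrt\Lambda\,r$, it follows that $\|v_t\|\leq C\Theta_t$.

\emph{Step 4: conclusion.} We have shown that
\[
D_t^*\leq C\sqrt\Lambda\,r+C\int_0^t(t-s)^{-1/2}D_s^*\,ds,\qquad t\leq\sigma .
\]
Inserting this inequality into itself replaces the kernel by a constant. Gronwall's lemma then gives $D_\sigma^*\leq C_0\sqrt\Lambda\,r$, where $C_0\geq1$ does not depend on $\Lambda$. Choose $\Lambda:=4C_0^2$, so that $D_\sigma^*\leq\Lambda r/2$. If $\sigma<T$, right continuity would give $D_\sigma\geq\Lambda r$. Hence
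\begin{equation}\label{final}
\PP(\sigma=T,\ D_T^*\leq\Lambda r)\geq1-\eps^\beta .
\end{equation}
This proves the bound on $w-\bar w$. The bound on $p-\bar p$ follows from \eqref{ident} and \eqref{basic}.
\end{proof}

\section{Propagation of chaos}\label{s-chaos}

We now fix $\Lambda$ so that \eqref{final} holds with $\beta=2$, and allow constants to depend on it. To follow individual walkers, we remove their microscopic drift by the correctors
\[
\psi^j_t:=-G_t\nabla_j^*\kappa_{j,t},\qquad j=1,\dots,d .
\]
Since $\nabla_kx_j=\mathbf 1_{j=k}$, on $\eps\Z^d$ we have
\begin{equation}\label{harm}
A(x_j+\psi^j)=\nabla_j^*\bar c_j-\psi^j .
\end{equation}

\begin{lemma}\label{l-corr}
For $t\leq\sigma$ we have $\|\psi_t^j\|+\|\nabla\psi_t^j\|\leq C\ell r$, and at a jump from $y$,
\[
|\Delta\psi^j_t(x)|\leq\frac{C\eps^2}N\,\Gamma(x-y).
\]
For $t<\sigma$ we have $\|\cD\psi^j_t\|\leq C\ell r$.
\end{lemma}

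\begin{proof}
A jump changes $c$ by $O(\eps/\mu)=O(r)$. So $\|\kappa\|\leq Cr$ up to time $\sigma$, and also after any jump that is possible before $\sigma$. The first bound follows from Lemma~\ref{l-green}, and the second from \eqref{vary} and \eqref{varybd}. The same formulas give
\[
\cD\psi^j=-G\nabla_j^*\cD\kappa_j+O(\ell r).
\]

Let $\mathsf c_{j,z}$ be the gradient of $\mathsf c_j$ in its argument with index $z$. By the chain rule,
\[
\cD c_j(x)=\sum_{z\in\cN}\mathsf c_{j,z}(w[x])\cdot\cD w(x+\eps z)+O(\eps/\mu)\,p^\sharp(x).
\]
The error here is the second-order Taylor term of the jumps, which have size $O(\eps/\mu)$ and rate $O(\mu/\eps)\,p^\sharp(x)$. As $|\cD w(x+\eps z)|\leq Cp^\sharp(x)$, we get $|\cD\kappa_j|\leq Cp^\sharp$ and
\[
\cD\kappa_j(x)=\sum_{z\in\cN}\mathsf c_{j,z}(\bar w(x),\dots,\bar w(x))\cdot\cD v(x+\eps z)+O(r)\,p^\sharp(x).
\]
Substitute \eqref{vdrift} and then \eqref{ident}. By \eqref{prod}, the result has the form
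\[
\cD\kappa_j=\nabla^*F+f,\qquad \|F\|\leq Cr,\quad |f|\leq Cr\,p^\sharp .
\]
Therefore
\[
G\nabla_j^*\cD\kappa_j=(G-\bar G)\nabla_j^*\cD\kappa_j+\bar G\nabla_j^*\nabla^*F+\bar G\nabla_j^*f,
\]
and each term is $O(\ell r)$ by Lemmas~\ref{l-green} and~\ref{l-crowd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}(b)]
Let $X^{i,j}$ be the $j$-th coordinate of $X^i$, and put $Y_t:=X_t^{i,j}+\psi_t^j(X_t^i)$. When walker $i$ jumps from $x$ to $x'$,
\[
\Delta Y_t=(x'_j-x_j)+\bigl(\psi^j_{t-}(x')-\psi^j_{t-}(x)\bigr)+\Delta\psi^j_t(x').
\]
When another walker jumps, $\Delta Y_t=\Delta\psi^j_t(X^i_t)$. In the first case, replacing $\Delta\psi^j(x')$ by $\Delta\psi^j(x)$ changes the drift by at most $C\eps^{-2}\cdot\eps^2N^{-1}\|\Gamma\|\leq Cr$. The generator of a walker in a frozen trail is $-\pi^{-1}A$. So \eqref{harm} and Lemma~\ref{l-corr} give, for $t<\sigma$,
\[
\cD Y_t=\bigl(-\pi^{-1}A(x_j+\psi^j)+\cD\psi^j\bigr)(X_t^i)+O(r)
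=\frac{\partial_j\bar c_j}{\bar\pi}(t,X^i_t)+O(\ell r).
\]

Let $W^{i,j}$ be the compensated sum of the jumps of $X^{i,j}$, stopped at $\sigma$. By Lemma~\ref{l-corr}, \eqref{bracket} and Lemma~\ref{l-crowd}, the rest of the martingale part of $Y$ has predictable variation $O(\ell^2r^2)$ up to time $\sigma$. By Doob's inequality,
\begin{equation}\label{sde}
X^{i,j}_{t\wedge\sigma}=X^{i,j}_0+\int_0^{t\wedge\sigma}\frac{\partial_j\bar c_j}{\bar\pi}(s,X_s^i)\,ds+W_t^{i,j}+\mathcal R^{i,j}_t,
\qquad \E\sup_{t\leq T}|\mathcal R^{i,j}_t|^2\leq C\ell^2r^2 .
\end{equation}
The martingales $W^{i,j}$ have jumps of size $\eps$, no two of them jump together, and
\[
\langle W^{i,j}\rangle_t=\int_0^{t\wedge\sigma}\frac{c_j(X^i_s)+c_j(X^i_s-\eps e_j)}{\pi(X^i_s)}\,ds
=\int_0^{t\wedge\sigma}\frac{2\bar c_j}{\bar\pi}(s,X_s^i)\,ds+O(r).
\]
Moreover, $\PP(\sigma<T)\leq\eps^2$. By the standard diffusion approximation argument \cite[Section~7.4]{EK}, the laws of $(X^1,\dots,X^n)$ are tight, and every limit point is continuous and solves the martingale problem for $n$ independent copies of $\bar X$. That problem has smooth periodic coefficients and is uniformly elliptic, so it is well posed. This proves weak convergence.

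By \eqref{sde}, the variables $X^1_{t\wedge\sigma}$ are bounded in $L^2$. Jumps have size $\eps$ and rate $O(\eps^{-2})$, so $\E|X^1_t-X^1_{t\wedge\sigma}|\leq C\eps^{-1}\PP(\sigma<T)\to0$. Hence the means converge too.
\end{proof}

\section{The exponent \texorpdfstring{$d-1$}{d-1}}\label{s-sharp}

We choose a rule whose formal limit is the heat equation, and for which the mean displacement of a walker is an exact measure of the roughness of the trail.

\begin{proof}[Proof of Theorem~\ref{t-sharp}]
Take $m=1$, $\Pi=1$ and $g_0=1$, and let $h$, the $\gamma_k$ and the other $g_z$ vanish. With $H(s):=\frac12\log\cosh s$, put
\[
c_k(x):=1+H'(\eta_k(x)),\qquad \eta_k(x):=w(x)-w(x+\eps e_k).
\]
Then $a_k=1$, the pair $\bar p=1$, $\bar w=t$ solves \eqref{pde}, and $\E\bar X_T=\E\bar X_0$. The law of $(p,w)$ is invariant under translations. Since $\partial_tw=p$, we have $\partial_t\eta_k=-\eps\nabla_kp$. Writing $\eta_k$ for its value at time $T$ from now on,
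\begin{equation}\label{flux}
-\int_0^Tc_k\nabla_kp\,dt=\eps^{-1}\bigl(\eta_k+H(\eta_k)\bigr).
\end{equation}

\emph{Displacement.} The drift of $X^{i,k}$ is $-\nabla_k^*c_k(X^i)$, and its average over $i$ is $-\langle c_k\nabla_kp,1\rangle$. As $\langle\eta_k,1\rangle=0$, exchangeability and \eqref{flux} give
\begin{equation}\label{disp}
\E\bigl[X_T^{1,k}-X_0^{1,k}\bigr]=\eps^{-1}\,\E H(\eta_k(0)).
\end{equation}

\emph{Roughness.} Suppose that $\sup_{t\leq T}\|w_t-t\|\to0$ in probability. Put $\theta:=\eps^{2-d}/N=\eps/\mu$. By assumption, $\theta\to0$ and $\theta/\eps$ is bounded below. Let $U$ be the compensated sum of the jumps of $\eps^2p_t(0)$. Its jumps are $\pm\theta$. Writing $c_{0y}$ for the conductance between $0$ and a neighbor $y$,
\[
\frac{\langle U\rangle_t}\theta=\sum_{y\sim0}\int_0^tc_{0y}\,\bigl(dw_s(0)+dw_s(y)\bigr)\to4d\,t
\quad\text{in probability}.
\]
By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, $U_T/\sqrt\theta$ converges in law to a nondegenerate Gaussian variable. On the other hand, $\cD p=-\nabla^*c\nabla p$, formula \eqref{flux} and $H(s)\leq|s|/2$ imply
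\[
|U_T|\leq\eps^2\bigl(p_T(0)+p_0(0)\bigr)+\frac32\sum_k\bigl(|\eta_k(0)|+|\eta_k(-\eps e_k)|\bigr).
\]
The first term has expectation $2\eps^2=o(\sqrt\theta)$. So there is $\alpha>0$ such that, for small $\eps$, at least one of the $2d$ terms in the sum exceeds $\alpha\sqrt\theta$ with probability at least $1/2$. By translation invariance,
\[
\sum_k\E H(\eta_k(0))\geq\tfrac14H(\alpha\sqrt\theta)\geq\alpha'\theta
\]
for some $\alpha'>0$. By \eqref{disp}, the coordinates of $\E[X^1_T-X^1_0]$ sum to at least $\alpha'/\mu$, which is bounded away from zero. Since $\E X^1_0\to\E\bar X_0=\E\bar X_T$, we cannot have $\E X^1_T\to\E\bar X_T$.
\end{proof}

\appendix
\section{Heat-kernel estimates}\label{a-heat}

\begin{proof}[Proof of Lemma~\ref{l-heat}]
We use energy estimates with exponential weights, following Davies \cite{Dvs}. By the product rule, $-\bar\pi_t^{-1}\bar A_t$, its adjoint, and $-\bar A_t$ all have the form
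\[
\cL=\sum_k\bigl(-\nabla_k^*\alpha_k\nabla_k+b_k\nabla_k+b_k'\nabla_k^*\bigr)+b_0 .
\]
Here $\alpha_k$ is bounded below, and the coefficients and their differences of each order are bounded, uniformly in $\eps$ and in time.

Fix $s\leq t$ and $x\in\T_\eps$, and put $\tau:=t-s+\eps^2$ and $\omega:=e^{-|\cdot-x|/\sqrt\tau}$. Since $\eps\leq\sqrt\tau$, the values of $\omega$ at neighboring sites are comparable, and $|\nabla\omega|\leq C\tau^{-1/2}\omega$. Let $f$ solve $\partial_{t'}f=\cL f$ for $0\leq t'\leq(t-s)/2$, with coefficients that may depend on $t'$, and set $Y_n:=\tau^n\|\omega\nabla^nf\|_2^2$.

Apply $n$ differences to the equation. The leading term is $-\sum_k\nabla_k^*\alpha_k\nabla_k\nabla^nf$, with shifted coefficients, and the other terms contain at most $n+1$ differences of $f$. Multiply by $\omega^2\nabla^nf$ and sum by parts. As $\tau$ is bounded, Young's inequality gives, for some $\lambda>0$,
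\[
\tau Y_n'\leq-\lambda Y_{n+1}+C\sum_{i\leq n}Y_i,\qquad n\leq d+2 .
\]
Put $\vartheta:=(t'+\eps^2)/\tau\leq1$ and $\lambda_0:=\min(1,\lambda/(d+2))$. The sum $\mathcal Y:=\sum_{n\leq d+2}(\lambda_0\vartheta)^nY_n$ then satisfies $\tau\mathcal Y'\leq C\mathcal Y$. At $t'=0$ we have $\vartheta^nY_n=\eps^{2n}\|\omega\nabla^nf_0\|_2^2\leq C\|\omega f_0\|_2^2$. At the final time $\vartheta\geq1/2$, so there $Y_n\leq C\|\omega f_0\|_2^2$ for all $n\leq d+2$.

The one-dimensional discrete Sobolev inequality, applied in each coordinate on a cube at $x$ with side of order $\sqrt\tau$, now gives at the final time
\[
|\nabla^if(x)|\leq C\tau^{-d/4}\sum_{n\leq d}\tau^{n/2}\|\omega\nabla^{i+n}f\|_2
\leq C\tau^{-d/4-i/2}\|\omega f_0\|_2,\qquad i\leq2 .
\]
Let $s':=(s+t)/2$. By duality, and by the same argument for the adjoint equation run backward from $s'$,
\begin{align*}
\bigl\|e^{|\cdot-x|/\sqrt\tau}\,\nabla_x^iS(t,s')(x,\cdot)\bigr\|_2&\leq C\tau^{-d/4-i/2},\\
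\bigl\|e^{|\cdot-y|/\sqrt\tau}\,\nabla_y^jS(s',s)(\cdot,y)\bigr\|_2&\leq C\tau^{-d/4-j/2}.
\end{align*}
The claim follows from $S(t,s)=S(t,s')S(s',s)$, the triangle inequality and the Cauchy--Schwarz inequality. The proof for $e^{-s\bar A_t}$ is the same, with coefficients that are constant in time.
\end{proof}

\end{document}
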